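\documentclass[11pt,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\per}{per}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cB}{\mathcal B}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fk}{\mathfrak k}

\begin{document}

\title[The Hilbert function of the super-Schottky ideal]{On the Hilbert Function of the Super-Schottky Ideal at a General Spin Curve}
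\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $g$-th power of the classical Schottky ideal is the first to vanish on the image of the superperiod map. We determine the pullback of the $k$-th power near a general even spin curve for every $k\geq c_0g^{2/3}(\log g)^2$, where $c_0$ is an absolute constant. Its leading terms are cut out by vanishing conditions along the Scorza correspondence. This gives a closed formula for the Hilbert function of each branch of the super-Schottky scheme in all but $o(g)$ degrees. Each branch has multiplicity $2^{2g-3}-(g-1)(g+5)2^{g-3}$, up to an error $2^{o(g)}$.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Let $\mathfrak M_g^+$ be the even component of the moduli space of supercurves of genus $g\geq5$. It has dimension $(3g-3|2g-2)$, and its reduced space is the irreducible space $S_g^+$ of even spin curves $(C,L)$. The superperiod map $\per$ is defined where $H^0(L)=0$. Its schematic image, with ideal $\cI_{s-Sch}$, is a nilpotent thickening of the Jacobian locus, with ideal $\cI_{Sch}$.

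Fix a general point $(C,L)$. Let $\cO_\tau$ be the local ring of the Siegel space at a period matrix $\tau$ of $C$, and let $\cI\subset\cO_\tau$ be the stalk of $\cI_{Sch}$. Put
\[
\cI_L=\ker\bigl(\per^*:\cO_\tau\to\cO_{\mathfrak M_g^+,(C,L)}\bigr).
\]
The stalk of $\cI_{s-Sch}$ is the intersection of the $\cI_L$ over the even theta characteristics of $C$, so each $\cI_L$ defines one branch of the super-Schottky scheme. The Hilbert function and the multiplicity of a branch are
\[
h_g(k)=\operatorname{rank}_{\cO_\tau/\cI}\frac{\cI^k+\cI_L}{\cI^{k+1}+\cI_L},\qquad \mu_g=\sum_{k\geq0}h_g(k).
\]
We have $\cI_{Sch}^k\subset\cI_{s-Sch}$ if and only if $h_g(k)=0$. Writing $\cJ$ for the ideal generated by the odd functions on $\mathfrak M_g^+$, we prove the following.

\begin{theorem}\label{main}
There is an absolute constant $c_0$ such that, for all $g\geq5$ and all $k\geq c_0g^{2/3}(\log g)^2$, we have $\per^*(\cI^k)=\per^*(\cO_\tau)\cap\cJ^{2k}$ and
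\[
h_g(k)=\binom{2g-2}{2k}-\bigl((2k+1)(g+1)-4\bigr)\binom{g-1}{2k-1}.
\]
\end{theorem}

\begin{corollary}\label{mult}
As $g\to\infty$,
\[
\bigl|\mu_g-2^{2g-3}+(g-1)(g+5)2^{g-3}\bigr|\leq\exp O\bigl(g^{2/3}(\log g)^3\bigr).
\]
For large $g$, all even functions in $\cJ^{2k}$ are functions of the superperiods if and only if $2k>g$.
\end{corollary}

\noindent The study of $\cI_{s-Sch}$ was proposed by Codogni and Viviani \cite{CV}, whose computation of the differential of $\per$ gives $h_g(1)=\binom{g-2}{2}$. Their period domain, which parametrizes abelian varieties with a symmetric theta divisor, separates the branches as above. The least $d$ with $\cI_{Sch}^d\subset\cI_{s-Sch}$ was shown to equal $g$ by Felder, Kazhdan and Polishchuk \cite{FKP} for odd $g\geq5$, by Shen \cite{Sh} for all $g\geq5$, and by Donagi and Noja \cite{DN} for $g=4$. That result amounts to the two values $h_g(g-1)=1$ and $h_g(g)=0$. Theorem \ref{main} gives all but $o(g)$ of the values. It says nothing new for small $g$, and we determine neither the remaining values nor the way different branches meet.

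The leading terms of $\per^*(\cI^k)$ span the $k$-th power of a linear space $W\subset\wedge^2H^0(K^{3/2})$. In Section 2 we construct a bundle $F$ of rank $g-1$ on $C$ from the zeros of the Szeg\H o kernel, and show that it obstructs every function of the superperiods. The main point, Theorem \ref{exact}, is that there is no other obstruction: in the stated range the sequence
\[
\Sym^kW\to\wedge^{2k}H^0(K^{3/2})\to H^0\bigl(K^{3/2}\otimes\wedge^{2k-1}F\bigr)\to0
\]
is exact. In Section 3 we use nodal spectral curves to prove two approximate statements. First, $W$ generates everything modulo a small space of linear forms. Second, a fixed symmetric power of the module of relative differentials can be computed on $C$. In Section 4 we deduce exactness by effective versions of Nakayama's lemma over the exterior algebra. These are in the spirit of Green's linear syzygy theorem \cite{Gr2,EW}, and the cohomological arguments follow the method of \cite{GLP}.

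\section{The superperiod map and the Scorza correspondence}

\subsection{The second variation}
Assume that $H^0(L)=0$, that $C$ is not hyperelliptic, and that its canonical ideal is generated by the space $I_2(C)$ of quadrics. Put
\[
N=K\otimes L,\qquad E=H^0(N),\qquad\Lambda=\wedge E,\qquad\Lambda_n=\wedge^nE.
\]
The fibre of $\cJ^n/\cJ^{n+1}$ is $\Lambda_n$, and that of $\cI/\cI^2$ is $I_2(C)$. Let $S(x,y)$ be the Szeg\H o kernel, the section of $L\boxtimes L(\Delta)$ with residue $1$ on the diagonal. Up to a nonzero constant, $\per^*$ induces the map
\[
I_2(C)\to\Lambda_2,\qquad Q\mapsto S(x,y)Q(x,y);
\]
see \cite{DP} and \cite[Theorem 6.5]{CV}. Let $W$ be its image and let $A\subset\Lambda$ be the subalgebra generated by $W$. At a general point, the image of $\cI^k\to\cJ^{2k}/\cJ^{2k+1}$ is the subbundle with fibre $A_{2k}$.

\subsection{The bundle $F$}
Let $M=\ker(E\otimes\cO_C\to N)$. Contraction with the evaluation at $x\in C$ is a derivation $\iota_x$ of $\Lambda$ with values in $\wedge M_x$. The polar forms $Q(x,\cdot)$ fill $H^0(K-2x)$, so
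\[
G_x:=\iota_xW=S(x,\cdot)\,H^0(K-2x).
\]
These spaces form a subbundle $G\subset M$ of rank $g-2$. It is a quotient of $W\otimes N^{-1}$, and $G\otimes N$ is the conormal bundle of the canonical curve twisted by $K^2$. Hence $\deg G=-(g-1)(g+4)$. Put
\[
\cQ=(E\otimes\cO_C)/G,\qquad F=M/G.
\]
Then $F$ has rank $g-1$ and slope $g+1$, so Riemann--Roch gives
\begin{equation}\label{chi}
\chi(N\otimes\wedge^{n-1}F)=\bigl((n+1)(g+1)-4\bigr)\binom{g-1}{n-1}.
\end{equation}
Contraction gives exact sequences
\begin{equation}\label{FQ}
0\to\wedge^nF\to\wedge^n\cQ\to N\otimes\wedge^{n-1}F\to0
\end{equation}
and maps $\sigma_n:\Lambda_n\to H^0(N\otimes\wedge^{n-1}F)$. By the Leibniz rule, $\sigma_n(A_n)=0$.

\subsection{The obstruction}
Relations among leading terms could produce new leading terms of higher order. These satisfy the same condition.

\begin{lemma}\label{obstruction}
Let $(C,L)$ be general, $\varphi\in\cO_\tau$ and $n\geq2$. If $\per^*\varphi\in\cJ^n$, then its class in $\Lambda_n$ is killed by $\sigma_n$.
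\end{lemma}

\begin{proof}
The Scorza curve $\{S=0\}\subset C\times C$ misses the diagonal and is smooth \cite[Theorem 4.1]{FV}. So for general $x_0$ the section $S(x_0,\cdot)$ has $g$ distinct zeros, and $G_{x_0}$ consists of the sections in $M_{x_0}$ vanishing at them. It suffices to show that the class vanishes at $(x_0,x_1,\dots,x_{n-1})$, for any distinct zeros $x_1,\dots,x_{n-1}$.

Take superconformal coordinates $(z,\theta)$ at each $x_i$ and reglue a disc by
\[
z\mapsto z+\theta\eta_i/z,\qquad\theta\mapsto\theta+\eta_i/z,
\]
as in \cite[Section 2]{FKP}. This is a family over $\CC^{0|n}$ whose Kodaira--Spencer classes in $H^1(L^{-1})=E^*$ are the evaluations at the $x_i$. We show that its period matrix does not depend on $\eta_0$. The coefficient of $\eta_0\cdots\eta_{n-1}$ in $\per^*\varphi$ then vanishes, as required.

A section of the Berezinian is the differential of a multivalued function $\alpha+\theta\psi$ on the punctured split curve, such that
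\[
\alpha+\eta_i\psi/z\quad\text{and}\quad\psi+\eta_i\alpha'/z
\]
are regular at each $x_i$. Its periods are those of $d\alpha$. Take a solution for $\eta_0=0$. Each $\eta_i\alpha$ is regular at $x_i$, so $\psi$ is a section of $L(x_1+\dots+x_{n-1})$. Thus $\psi$ is a combination of the $S(\cdot,x_i)$ with $i\geq1$, and $\psi(x_0)=0$. Since also $S(x_i,x_0)=0$, the pair
\[
\alpha,\qquad\psi-\eta_0\,\alpha'(x_0)\,S(\cdot,x_0)
\]
is a solution for the whole family. It has the same periods.
\end{proof}

\section{Preliminaries}

\noindent From now on $g$ is large, and all implied constants are absolute.

\subsection{Nodal spectral curves}\label{nodal}
Let $f:C\to\PP^1$ have degree $d$ and be given by sections $f_0,f_1$ of $B=f^*\cO(1)$. Put $H=H^0(L\otimes B)$ and $U=H^0(K\otimes B^{-1})$, so that we have a multiplication $H\otimes U\to E$. Restriction identifies $H$ with the sections of $L\otimes B$ on any fibre. The tensor
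\[
q=\bigl(f_0(x)f_1(y)-f_1(x)f_0(y)\bigr)S(x,y)\in\Sym^2H
\]
is diagonal on an unramified fibre, with entries given by $df$. So it is nondegenerate. Write $q=\sum h_a\otimes h_a$ and give $H$ the bilinear form $\langle\,,\rangle$ for which the $h_a$ are orthonormal. The quadric $(f_0u)(f_1u')-(f_1u)(f_0u')$ gives the element
\begin{equation}\label{scroll}
w(u,u')=\sum_ah_au\wedge h_au'\in W\qquad(u,u'\in U).
\end{equation}

We now degenerate these data. Let $d\geq4$ and $\delta\geq2$, and let $\Phi(t)$ be a general symmetric $d\times d$ matrix of polynomials of degree $\delta$. We recall the standard properties of the spectral curve $C_0=\{\det(\lambda-\Phi(t))=0\}$; see \cite{BNR,Be}. It is smooth and connected, of genus $\gamma=\binom d2\delta-d+1$. For the projection $f$ to the $t$-line we have $h^0(B)=2$ and $K=B^{(d-1)\delta-2}$. The cokernel of $\lambda-\Phi$ is a line bundle $L\otimes B$ with direct image $\cO^d$, and the symmetry of $\Phi$ gives $L^2=K$. Thus $H^0(L)=0$ and $H=\CC^d$, and the map $C_0\to\PP^{d-1}$ sends $(t,\lambda)$ to its eigenvector. The tensor $q$ is diagonal in the eigenbasis of each general $\Phi(t)$, so it is a multiple of the standard form.

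Let $\nu=g-\gamma$. Choose distinct unbranched values $t_1,\dots,t_\nu$ and points $p_i\neq p_i'$ over $t_i$. Form a curve $X$ by joining $p_i$ to $p_i'$ with a line $\ell_i$, on which $f$ is constant. To smooth it, replace the two sheets through $p_i,p_i'$ by $w^2=(t-t_i)^2-\epsilon^2$, and blow up the singular points of the total space. The central fibre is $X$, and $f$ extends to the family. The bundle $L$ extends to a square root of $\omega(-\sum\ell_i)$, of degree one on each $\ell_i$, as in \cite{Co}.

On $X$ we have $h^0(L)=0$, $h^0(B)=2$ and $h^1(N)=0$, where $N=\omega_X\otimes L$. Hence $H,U,E$ form vector bundles over the disc, and $H$ is the same for $X$ as for $C_0$. The description of $q$ on a fibre of $f$ shows that it varies continuously. If $U_0,E_0$ denote the spaces for $C_0$, restriction to the lines gives
\begin{equation}\label{lines}
U/U_0=\bigoplus_i\CC u_i,\qquad E/E_0=\bigoplus_iE_i,\qquad hu_i=\pi_i(h):=\bigl(\langle h,p_i\rangle,\langle h,p_i'\rangle\bigr)\in E_i=\CC^2.
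\end{equation}
Here points are represented by their eigenvectors.

\subsection{Generation modulo a small subspace}

\begin{proposition}\label{small}
For general $(C,L)$ there are an even integer $n_1=O(\log g)$ and a subspace $P'\subset E$ of dimension $O(g^{2/3}\log g)$ such that $A\to\wedge(E/P')$ is surjective in every even degree $n\geq n_1$.
\end{proposition}

\begin{proof}
Surjectivity in an even degree $n\geq2$ implies it in degree $n+2$, since $W\Lambda_n=W\Lambda_{n-2}\Lambda_2\supset A_n\Lambda_2$. So it is enough to treat one degree.

\emph{A graph.} Put $T=\lfloor g^{1/3}\rfloor$, $b=\lceil65\log2T\rceil$ and $n_1=50b$. Take two vertices of each of $T$ types. For each pair of distinct types, choose one of the four possible edges at random. By Chernoff's bound and the inequality $(2T)^{2b}e^{-b^2/32}<1$, some resulting graph $\Gamma$ has the following property for $|Y|=|Y'|=b$, and hence, by averaging, in general.
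\begin{itemize}
\item[$(*)$] If $Y,Y'$ are disjoint sets of at least $b$ vertices and no type is repeated in $Y\cup Y'$, then at least $|Y||Y'|/8$ edges join $Y$ to $Y'$.
\end{itemize}

\emph{A monomial model.} Take $d=2T$ and $\delta=2$, so that $\gamma=(2T-1)^2$. Distribute the indices $1,\dots,\nu$ evenly among the types. Label the two basis vectors of $E_i$ by the two vertices of its type. Call two basis vectors $e_x,e_{x'}$ of $E'=\bigoplus E_i$ adjacent if their labels are, and let $W'$ be spanned by the products of adjacent pairs. Let $P''\subset E'$ be a general subspace of dimension $102b\lceil\nu/T\rceil$. The basis vectors outside any $51b$ types span $E'/P''$. We claim that $W'$ generates $\wedge^{n_1}(E'/P'')$.

Let $\chi$ be a nonzero functional on this space. If $|J|<n_1$ and $\chi(e_J\wedge\cdot)\neq0$, then we can add an element to $J$, avoiding any $51b$ prescribed types, and keep this property. So there is a set $I$ of $n_1$ elements of distinct types with $\chi(e_I)\neq0$. Call a type \emph{poor} if one of its vertices has fewer than $6b$ neighbours in $I$. There are fewer than $b$ poor types. Otherwise $(*)$ would fail for $b$ such vertices and the at least $49b$ elements of $I$ of other types. Delete from $I$ the elements of poor type and refill it with elements whose types are new and not poor. We get a set $I'$ with distinct types and $\chi(e_{I'})\neq0$, in which each element has at least $5b$ neighbours.

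Suppose a maximum matching of $I'$ misses two elements $x,x'$. All their neighbours are matched. Choose $b$ edges of the matching with an end adjacent to $x$, and $b$ others with an end adjacent to $x'$. By $(*)$, an edge joins the two sets of opposite ends. This gives an augmenting path, a contradiction. So $I'$ has a perfect matching and $e_{I'}$ is a product of elements of $W'$. The claim follows.

\emph{Realization.} Give $\CC^{2T}$, with basis indexed by the vertices, the Gram matrix $\mathsf G=1+\epsilon\operatorname{Adj}(\Gamma)$, with $\epsilon\neq0$ small. Choose distinct numbers $\lambda_x$, and numbers $t_x$ that agree exactly for vertices of the same type. Let $l_{xx}=\lambda_x$. For adjacent $x,x'$, let $l_{xx'}(t)$ be the affine function with values $\lambda_x$ at $t_x$ and $\lambda_{x'}$ at $t_{x'}$. Put $l_{xx'}=0$ otherwise. Then
\[
\Phi(t)=\mathsf G^{-1}\cdot\bigl(\mathsf G_{xx'}l_{xx'}(t)\bigr)_{x,x'}
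\]
is self-adjoint, and $\Phi(t_x)$ has simple spectrum and has the basis vector $x$ as an eigenvector.

Perturb $\Phi$ to a general self-adjoint matrix of degree $2$. Choose distinct $t_i$ near the value for the type of $i$, and take $p_i,p_i'$ near the two corresponding basis vectors. By \eqref{lines}, the image of $w(u_i,u_j)$ in $E_i\otimes E_j$ is the matrix of inner products of $p_i,p_i'$ with $p_j,p_j'$. For different types it is arbitrarily close to $\epsilon\,e_x\wedge e_{x'}$, where $x,x'$ is the adjacent pair. Let $P'$ be the preimage of $P''$ in $E$. By openness, the elements \eqref{scroll} generate $\wedge^{n_1}(E/P')$ on $X$, hence on nearby smooth curves. These are not hyperelliptic, as they carry a complete special base-point-free pencil of degree greater than $2$. The statement follows for the general spin curve. Finally, $\dim P'=2\gamma-2+\dim P''=O(g^{2/3}\log g)$.
\end{proof}

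\subsection{The algebra of differentials}
In $\Sym E\otimes\Lambda$, write $de=e\otimes1$ and $e=1\otimes e$. The elements $de$ are central, and $d$ extends to an odd derivation $\Lambda\to E\otimes\Lambda$. Define
\[
D=(\Sym E\otimes\Lambda)/(dW),\qquad\cR^s_m=H^0(N^s\otimes\wedge^m\cQ).
\]
Let $D^s_m$ be the image of $\Sym^sE\otimes\Lambda_m$, and put $\Omega=D^1$. Then $D^s=\Sym^s_\Lambda\Omega$. The word \emph{degree} will refer to $m$. Viewing $de$ as a section of $N$ gives an algebra map $D\to\cR$.

\begin{proposition}\label{diff}
There are absolute constants $s,m_0$ such that, for general $(C,L)$, the map $D^s_m\to\cR^s_m$ is bijective for all $m\geq m_0$.
\end{proposition}

\noindent We prove this on a curve with a pencil of degree $d=5$. Let $v_1,\dots,v_5$ be the coordinates on $\PP^4$ corresponding to $h_1,\dots,h_5$. Let $\cV=\ker(H\otimes\cO\to\cO(1))$, with fibre $v^\perp$. For $r=1,2$, multiplication gives a complex
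\begin{equation}\label{cx}
H^0(\cV(j))\otimes U\otimes\Sym^{r-1}E\to H^0(\cO(j))\otimes\Sym^rE\to H^0(N^r(j))\to0.
\end{equation}
Let $\Sigma$ be the kernel of its first map for $r=1$.

\begin{lemma}\label{five}
There are absolute constants $j,c_1$ such that every large genus has a smooth spin curve with $H^0(L)=0$ and a map of degree $5$ to $\PP^1$ with the following properties.
\begin{enumerate}
\item[(a)] The complexes \eqref{cx} are exact, and $E=HU$.
\item[(b)] For every two-dimensional $\Pi\subset H$, the space $\Pi U$ has codimension at most $c_1$ in $E$.
\item[(c)] For every $v\neq0$ and every nonzero skew map $\beta:v^\perp\to H/\CC v$, the map $\Sigma\to E/vU$ given by evaluating at $v$, applying $\beta$ and multiplying has corank at most $c_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
In Section \ref{nodal} take $d=5$, $\delta=9$ and $t_i=i$, with $\Phi$ very general and independent of $g$. It suffices to prove (a)--(c) on $X$. Indeed, (a) is open and makes $\Sigma$ a vector bundle over the disc, and then (b) and (c) are open because their parameter spaces are projective.

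\emph{The map $X\to\PP^4$ is an embedding.} Asking a vector to be an eigenvector along a length two subscheme of $\PP^1$ imposes $8$ conditions on $\Phi$ and involves $6$ parameters. So $C_0$ is embedded. With $\Phi(t_i)$ fixed, asking a point of $\ell_i$ to be an eigenvector at another $t$ imposes $4$ conditions and involves $2$ parameters. So $\ell_i$ meets $C_0$ only at $p_i,p_i'$, and it is not tangent there because $\Phi'(t_i)$ is general. Any ten of the $\Phi(t_i)$ are independent, so any ten of the lines are general. In particular the lines are disjoint.

\emph{The sequence $\cV\otimes U\to E\otimes\cO\to N\to0$ of sheaves on $\PP^4$ is exact.} For $C_0$ we have $E_0=H\otimes\CC[t]_{\leq33}$ and $U_0\supset\CC[t]_{\leq33}+\lambda\,\CC[t]_{\leq24}$. So the cokernel is a quotient of the cokernel of
\[
\cV\otimes\CC[t]_{\leq24}\to\cO(1)\otimes\CC[t]_{\leq33},\qquad h\otimes p\mapsto\langle\Phi h,v\rangle p.
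\]
The equations $\langle\Phi h,v\rangle=0$ cut out $C_0$ in $\PP^1\times\PP^4$. Pushing forward their Koszul resolution and using $H^1(\cO_{\PP^1}(15))=0$, we see that the latter cokernel is $N$. This proves the assertion for $C_0$. The cokernel of $\pi_i:\cV\to E_i\otimes\cO$ is $\cO_{\ell_i}(1)$, so the assertion for $X$ follows from \eqref{lines} and the five lemma. As $X$ is embedded, the symmetric square of this presentation presents $N^2$.

\emph{Proof of} (a). The equality $E=HU$ is clear from these descriptions. For a set $I$ of indices let $X_I=C_0\cup\bigcup_{i\in I}\ell_i$, with its own bundle $N_I$. Extension by zero makes \eqref{cx} for $X_I$ a subcomplex of \eqref{cx} for $X$. The curves with $|I|\leq2$ lie in a family of finite type independent of $g$. By Serre vanishing, one $j\geq1$ makes all their complexes exact. Moreover
\[
H^0(N^r(j))/H^0(N_\emptyset^r(j))=\bigoplus_iH^0(N_{\{i\}}^r(j))/H^0(N_\emptyset^r(j)).
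\]
This gives surjectivity for $X$. The middle term is spanned by elements coming from sets with $|I|\leq2$. By exactness for these sets, any element is congruent, modulo the image of the first map, to a sum of elements coming from the $X_{\{i\}}$. If this sum maps to zero, then each summand maps into $H^0(N_\emptyset^r(j))$, so it is congruent to an element coming from $C_0$. Exactness for $C_0$ finishes the proof.

\emph{Proof of} (b) \emph{and} (c). By the snake lemma, $\Sigma$ maps onto the direct sum of the kernels of $\pi_i:H^0(\cV(j))\to H^0(\cO(j))\otimes E_i$. If $v\notin\ell_i$, the values of this kernel at $v$ fill $v^\perp\cap\ker\pi_i$. Call a line $\ell$, with its map $\pi:H\to\CC^2$, \emph{good} for $\Pi$ if $\pi(\Pi)=\CC^2$. Call it good for $(v,\beta)$ if
\[
v\notin\ell\quad\text{and}\quad\pi\bigl(\beta(v^\perp\cap\ker\pi)+\CC v\bigr)=\CC^2.
\]
Both are nonempty open conditions on $\ell$. To satisfy the second, choose a non-isotropic $w\in v^\perp$ with $\beta w\neq0$. Then $w$ and $\beta w$ are independent modulo $v$, since $\langle\beta w,w\rangle=0$. Choose $w'$ independent of them modulo $v$, with $\langle w',v\rangle\neq0$. The line spanned by $w,w'$ is good.

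The spaces of $\Pi$ and of $(v,\beta)$ up to scale have dimensions $6$ and $9$. Since any ten of our lines are general, a dimension count shows that each $\Pi$ and each $(v,\beta)$ has at most nine bad lines. So $c_1=\dim E_0+18$ works.
\end{proof}

\noindent For $u\in U$ put $y_a(u)=h_au\in\Lambda_1$, and let $y(u)$ be the vector with these entries.

\begin{lemma}\label{koszul}
Let $\cB$ be a vector bundle on $\PP^4$ and let $R\subset H^0(\cB)\otimes E$ be a subspace. Suppose that $\beta(R)+vU$ has codimension at most $c_1$ in $E$ for every $v$ and every nonzero $\beta\in\cB_v^*$. Then for $i,m$ large in terms of $\cB$ and $c_1$ only,
\[
H^0(\cB(i))\otimes\Lambda_m=R\cdot H^0(\cO(i))\,\Lambda_{m-1}+H^0(\cB(i-1))\,\langle v,y(U)\rangle\,\Lambda_{m-1}.
\]
\end{lemma}

\begin{proof}
On the projective bundle $Z$ of pairs $(\beta,v)$, the map
\[
\mathcal E=R\otimes\cO(-1,0)\oplus U\otimes\cO(0,-1)\to E\otimes\cO
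\]
has corank at most $c_1$ everywhere. Consider the Koszul complex with terms $\Sym^p\mathcal E\otimes\Lambda_{m-p}$. Its homology on a fibre is $\Sym^p(\ker)\otimes\wedge^{m-p}(\operatorname{coker})$. So it is exact for $p\leq\dim Z+1$ once $m$ is large. After twisting by $\cO(1,i)$, the $p$-th term is a sum of bundles $\cO(1-a,i-p+a)$ with $0\leq a\leq p$. For large $i$, such a bundle has higher cohomology only if $a>\operatorname{rank}\cB$, and then only in degree $\operatorname{rank}\cB-1<p-1$. So $H^{p-1}$ of the $p$-th term vanishes for $p\geq2$, and the last map is surjective on sections.
\end{proof}

\begin{proof}[Proof of Proposition \ref{diff}]
Take the curve of Lemma \ref{five} and put $z_a(u)=d(h_au)$. By \eqref{scroll}, in $D$ we have
\begin{equation}\label{symm}
\langle z(u),y(u')\rangle=\langle z(u'),y(u)\rangle.
\end{equation}
Fix $u_0\in U$, and make $D$ a $\CC[v]$-algebra by $v=z(u_0)$. We extend $y$ and $z$ linearly over $\CC[v]$. Put
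\[
\zeta_a(u)=v_1z_a(u)-v_az_1(u).
\]
Let $\mathfrak j$ be the ideal generated by all $\zeta_a(u)$, and $\mathfrak n$ the ideal generated by the five $y_a(u_0)$. Then $\mathfrak n^6=0$. Call an element \emph{negligible} if it is killed by $v_1^i\Lambda_i$ for some $i=O(1)$.

\emph{Step 1: the $\zeta_a(u)$ are negligible.} It suffices to prove this in $\mathfrak j/\mathfrak n\mathfrak j$ and iterate six times. By \eqref{symm}, this module is killed by $\langle v,y(U)\rangle$. Also by \eqref{symm},
\[
v_1\bigl(\langle\zeta(u),y(u')\rangle-\langle\zeta(u'),y(u)\rangle\bigr)=\bigl\langle z_1(u')\zeta(u)-z_1(u)\zeta(u'),\,y(u_0)\bigr\rangle.
\]
For $r=\sum h_a\otimes r_a\in H^0(\cV(j))\otimes U$ we have $\sum v_ar_a=0$, so
\begin{equation}\label{zr}
\sum_a\zeta_a(r_a)=v_1\sum_az_a(r_a).
\end{equation}
Note that $\zeta_1=0$. In the rest of this step $a,b$ run from $2$ to $5$. In $\mathfrak j/\mathfrak n\mathfrak j$ we obtain
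\begin{equation}\label{two}
v_1\sum_a\zeta_a(u)y_a(u')=v_1\sum_a\zeta_a(u')y_a(u),\qquad\sum_a\zeta_a(r_a)=0\quad(r\in\Sigma).
\end{equation}

We apply Lemma \ref{koszul} twice. For $1\leq l\leq5$, the vector $\tilde y^{\,l}(u)=v_ly(u)-h_l\otimes\langle v,y(u)\rangle$ lies in $H^0(\cV(1))\otimes E$. First take $\cB=\cV(1)$, with $R$ spanned by these vectors. Then take $\cB=(\wedge^2\cV)(j+1)$, with $R$ spanned by the skew parts of the tensors $(1\otimes\tilde y^{\,l})(r)$ for $r\in\Sigma$. The hypotheses are (b) and (c) of Lemma \ref{five}. Using the sections $v_1h_a-v_ah_1$ of $\cV(1)$ and their wedge products, we find an even $i=O(1)$ such that, modulo $\langle v,y(U)\rangle$:
\begin{itemize}
\item[(i)] every vector with entries in $v_1^i\Lambda_i$ is a $\CC[v]\otimes\Lambda$-combination of the vectors $(y_a(u))_a$;
\item[(ii)] every skew matrix with entries in $v_1^i\Lambda_i$ is a $\CC[v]\otimes\Lambda$-combination of the matrices $(y_b(r_a)-y_a(r_b))_{a,b}$ with $r\in\Sigma$.
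\end{itemize}

Let $\phi\in\Lambda_i$. By (i) and the first relation in \eqref{two}, there are $\xi_{ba}\in\mathfrak j/\mathfrak n\mathfrak j$, independent of $u$, with
\[
v_1^{i+1}\phi\,\zeta_a(u)=\sum_by_b(u)\xi_{ba}.
\]
Substituting this in \eqref{two} gives
\[
v_1\sum_{a,b}y_a(u')y_b(u)(\xi_{ba}+\xi_{ab})=0,\qquad\sum_{a,b}y_b(r_a)\xi_{ba}=0.
\]
By the first equation and two uses of (i), the symmetric part of $\xi$ is negligible. By the second equation and (ii), so is the skew part. This proves Step 1.

\emph{Step 2: the equations of the curve.} Since $\deg N\geq2g+2$, the curve $C\subset\PP(E^*)$ is projectively normal and its ideal is generated by quadrics \cite{Gr1}. Let $p\in\Sym^2E$ be such a quadric. By exactness of \eqref{cx} for $r=2$ and by \eqref{zr}, we have $v_1^{j+1}p\in\mathfrak j$. Hence $z_1(u_0)^i\,p\,\Lambda_i=0$ for some $i=O(1)$. The vector $u_0$ is arbitrary, and the index $1$ can be replaced by any other. Powers span symmetric powers and $E=\sum h_aU$, so $\Sym^{5i}E\cdot p\cdot\Lambda_i=0$ in $D$. For $s=5i+2$ and $m\geq i$ it follows that
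\[
D^s_m=\operatorname{coker}\bigl(W\otimes H^0(N^{s-1})\otimes\Lambda_{m-1}\to H^0(N^s)\otimes\Lambda_m\bigr).
\]

\emph{Step 3: conclusion.} By the Castelnuovo--Severi inequality, $C$ is neither hyperelliptic nor trigonal. By Petri's theorem its canonical ideal is generated by quadrics. This ideal is $4$-regular, so the kernel of $W\otimes\cO_C\to G\otimes N$ is a quotient of a sum of bundles $K^{-a}$ with $a\leq3$. Hence $W\otimes H^0(N^{s-1})\to H^0(G\otimes N^s)$ is surjective. Since $G\otimes N$ is globally generated, the exact sequence
\[
\Sym^2G\otimes\Lambda_{m-2}\to G\otimes\Lambda_{m-1}\to\cO_C\otimes\Lambda_m\to\wedge^m\cQ\to0,
\]
twisted by $N^s$, identifies the cokernel above with $\cR^s_m$. The same argument shows that $D^s_m\to\cR^s_m$ is surjective for general $(C,L)$. Finally $H^1(N^s\otimes\wedge^m\cQ)=0$, so $\dim\cR^s_m$ is constant in families, while $\dim D^s_m$ is upper semicontinuous.
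\end{proof}

\section{The super-Schottky ideal and its Hilbert function}

\noindent Our aim is to show that $A_n=\ker\sigma_n$. Let $(C,L)$ be general and put $\kappa=g^{2/3}(\log g)^2$. A statement holds \emph{in high degree} if it holds in all degrees above a bound that is $O(\kappa)$. A degree is \emph{low} if it is $O(\kappa)$. We first prove two lemmas on finitely generated graded $\Lambda$-modules.

\begin{lemma}\label{kernel}
Let $\cM\to\cM'$ be a map whose cokernel vanishes in degrees $\geq m$. If $\cM$ is generated in degree $0$ and $\Tor_1^\Lambda(\cM',\CC)$ lies in degrees $\leq m+1$, then the kernel is generated in degrees $\leq m+1$.
\end{lemma}

\begin{proof}
The field $\CC$ has a linear resolution over $\Lambda$, so $\Tor_2$ of the cokernel lies in degrees $\leq m+1$. Hence so does $\Tor_1$ of the image.
\end{proof}

\begin{lemma}\label{nak}
Let $\cM$ be generated in degree $0$ with linear relations, and let $V\subset\cM_0$ have dimension $c\geq1$. Suppose that $\cM/\Lambda V$ vanishes in degree $m$, and that so does $\cM/\Lambda V'$ for every hyperplane $V'\subset\cM_0$. Then $\cM$ vanishes in degree $c(2m+1)$.
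\end{lemma}

\begin{proof}
Put $n=2m+1$, and first let $V=\CC e$. The annihilator of $e$ is generated in degrees $\leq m+1$ by Lemma \ref{kernel}, and $\Lambda_m\cM\subset\Lambda e$. So for $e'\in\cM_0$ the rule $\phi e\mapsto\phi e'$ defines an endomorphism of $\cM_n=\Lambda_ne$. These endomorphisms commute. Indeed, let $\phi_1,\phi_2$ have degrees $m,m+1$, and write $\phi_1e'=\psi_1e$ and $\phi_2e''=\psi_2e$. Then both composites send $\phi_1\phi_2e$ to $\psi_1\psi_2e$. If $\cM_n\neq0$, a common eigenvector in $\cM_n^*$ annihilates $\Lambda_nV'$ for some hyperplane $V'$, a contradiction.

In general, let $R$ be the kernel of $V\otimes\Lambda_n\to\cM_n$. By the first case, $\cM/\Lambda V''$ vanishes in degree $n$ for every hyperplane $V''\subset V$. Hence
\[
R\otimes\cO(-1)\to\Lambda_n\otimes\cO
\]
is surjective on $\PP(V^*)=\PP^{c-1}$. The $c$-th tensor power of this two-term complex is exact except at its left end. Twist it by $\cO(1)$. The terms in positions $2,\dots,c$ have no cohomology, so the last map is surjective on sections. Thus $V\otimes\Lambda_n^{\otimes c}$ is spanned by tensors having a factor in $R$, and $\Lambda_{cn}V=0$ in $\cM$.
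\end{proof}

\noindent Let $P=\langle e_1,e_2\rangle\subset E$ be a general pencil. It has no base points, and $P\cap G_x=0$ for all $x$, because $\bigcup G_x$ has dimension at most $g-1$. Put $z_i=de_i$. Enlarge the subspace $P'$ of Proposition \ref{small} so that it contains $P$, and let $c=\dim P'$. We may assume $n_1\geq m_0$. Note that $cn_1=O(\kappa)$.

\begin{lemma}\label{twogen}
The modules $\Omega/(\Lambda z_1+\Lambda z_2)$ and $\wedge^2_\Lambda\Omega$ vanish in high degree.
\end{lemma}

\begin{proof}
For $0\neq x\in E^*$, the quotient of $\Omega$ by $\Lambda\,d(\ker x)$ is $\wedge(E/\iota_xW)$. If $x\notin C$, some $p\in\Sym^sE$ vanishes on $C$ but not at $x$. Proposition \ref{diff} gives $p\Lambda_{m_0}=0$ in $D$. Evaluating at $x$, we get
\begin{equation}\label{off}
\wedge^{m_0}(E/\iota_xW)=0\qquad(x\notin C).
\end{equation}

Let $\cM=\Omega/(\Lambda\,dP+P'\Omega)$. Its hyperplane quotients vanish in degree $m_0$ by \eqref{off}, as $P$ has no base points. In $\cM/\Lambda\,dP'$ we have $d\phi=0$ for all $\phi\in\Lambda_{n_1}$, by Proposition \ref{small}. The elements $e\,d\phi=de\cdot\phi-d(e\phi)$ span $E\otimes\Lambda_{n_1}$, because the operator $de\cdot\phi\mapsto d(e\phi)$ has only the eigenvalues $0$ and $n_1+1$. So $\cM/\Lambda\,dP'$ vanishes in degree $n_1$. By Lemma \ref{nak}, $\cM$ vanishes in degree $c(2n_1+1)$. Since $(P')^{c+1}=0$ in $\Lambda$, the module $\Omega/\Lambda\,dP$ vanishes in degree $c(2n_1+2)$.

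It follows that $\wedge^2\Omega/\Lambda(z_1\wedge z_2)$ vanishes in high degree. The hyperplane quotient of $\wedge^2\Omega$ given by $0\neq\eta\in\wedge^2E^*$ is a quotient of $\wedge(E/\iota_xW)$ for every $x$ in the image of $\eta:E\to E^*$. This image has dimension at least $2$, so it contains a point outside $C$. Now apply \eqref{off} and Lemma \ref{nak} with $V=\CC\,z_1\wedge z_2$.
\end{proof}

\noindent Let $\mathcal Z=\{(a,b)\in\Lambda\oplus\Lambda: az_1+bz_2=0\text{ in }\Omega\}$ and $I=\ker(\Lambda\to\cR^0)$.

\begin{lemma}\label{omega}
The ideal $I$ is generated in low degree, and in high degree $n$:
\begin{enumerate}
\item[(a)] the entries of $\mathcal Z_n$ span $\Lambda_n$;
\item[(b)] $H^1(N^i\otimes\wedge^n\cQ)=0$ for $i\geq-1$;
\item[(c)] $\Lambda_n\to\cR^0_n$ is surjective;
\item[(d)] $\Omega_n\to\cR^1_n$ is bijective.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\Omega'=\Lambda z_1+\Lambda z_2$. Fix a low even $m\geq m_0$ in which both modules of Lemma \ref{twogen} vanish. Each $\psi\in\Lambda_m$ multiplies $\Omega$ into $\Omega'$. So the kernels of $\wedge^2\Omega'\to\wedge^2\Omega$ and $\Sym^s\Omega'\to D^s$ are killed by $\psi^2$ and $\psi^s$ respectively, hence by $\Lambda_{2m}$ and $\Lambda_{sm}$. The module $\wedge^2\Omega'$ is the quotient of $\Lambda$ by the entries of $\mathcal Z$. This proves (a) for $n\geq3m$.

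The sections $z_1,z_2$ of $N$ have no common zero. So the image of $(a,b)\in\mathcal Z_{3m}$ in $\cR^0\oplus\cR^0$ is $(z_2\rho,-z_1\rho)$ for some $\rho\in\cR^{-1}_{3m}$. By (a), these $\rho$ generate $N^{-1}\otimes\wedge^{3m}\cQ$. Hence $N^{-2}\otimes\wedge^n\cQ$ is globally generated for $n\geq6m$, which gives (b).

The groups $\Tor_p^\Lambda(\cR^i,\CC)_n$ are computed by the sections of the complex with terms $\Sym^pE\otimes N^i\otimes\wedge^{n-p}\cQ$. This complex of sheaves is exact for $p<n$. By (b), $\Tor_0$ and $\Tor_1$ of $\cR^0$ and of $\cR^1$ therefore lie in low degree.

Let $r\in\cR^0$ have degree at least $m_0$, and let $\mu$ be a monomial of degree $s$ in $z_1,z_2$. By Proposition \ref{diff}, $r\mu$ comes from $D^s$. So $\Lambda_{sm}\,r\mu$ consists of $\Lambda$-combinations of such monomials. Multiply by $s$ of the elements $\rho$. The products $z_i\rho$ span the image of $\Lambda_{3m}$, so $\Lambda_{4sm}\,r$ lies in the image of $\Lambda$. As $\cR^0$ is generated in low degree, (c) follows. Surjectivity in (d) follows from (b), (c) and the base-point-free pencil trick. By Lemma \ref{kernel}, both $I$ and $\ker(\Omega\to\cR^1)$ are generated in low degree.

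It remains to show that this last kernel is killed by $\Lambda_n$ for some low $n$. After multiplying by $\Lambda_m$, we may take an element $\xi$ of it lying in $\Omega'$. By Proposition \ref{diff}, after a further multiplication by $\Lambda_{sm}$, we may assume that $\xi\mu=0$ in $\Sym^s\Omega'$ for all monomials $\mu$ of degree $s-1$ in $z_1,z_2$. For $(a,b)\in\mathcal Z_{3m}$ define a linear form $\partial$ on the free module with basis $z_1,z_2$ by $\partial z_1=b$ and $\partial z_2=-a$. Then $\partial(\omega)\omega'-\omega\,\partial(\omega')\in\mathcal Z$ for all $\omega,\omega'$. So for any $s-1$ such forms,
\[
\omega_1\cdots\omega_s\mapsto\partial_1(\omega_1)\cdots\partial_{s-1}(\omega_{s-1})\,\omega_s
\]
is a well-defined map $\Sym^s\Omega'\to\Omega'$. Applying these maps to $\mu\xi$ and using (a), we get $\Lambda_{3m(s-1)}\xi=0$.
\end{proof}

\noindent We now pass from differentials to functions. Let $e^\ell=e\otimes1$ and $e^r=1\otimes e$ in the graded tensor product $\Lambda\otimes_A\Lambda$, and put $e^\pm=(e^\ell\pm e^r)/2$. The relations $w^\ell-w^r$ for $w\in W$ are bilinear in $E^-$ and $E^+$, and they are exactly the tensors $dW$. So $\Lambda\otimes_A\Lambda$ is bigraded, and its piece of degree $a$ in $E^-$ and $n-a$ in $E^+$ is $(\wedge^a\Omega)_{n-a}$. The involution $e^\ell\mapsto e^\ell$, $e^r\mapsto-e^r$ interchanges $a$ and $n-a$. For $\phi$ of even degree $n$,
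\begin{equation}\label{odd}
\phi\otimes1-1\otimes\phi=2\sum_{a\text{ odd}}\phi^{(a)},
\end{equation}
where $\phi^{(a)}$ are the components of $\phi\otimes1$. Here $\phi^{(1)}=d\phi$, and $\phi^{(n-1)}$ is its image under the involution. The same holds with $E$ replaced by a quotient of $E$.

\begin{lemma}\label{tensor}
Let $\Lambda'\to\bar\Lambda$ be a surjection of graded quotients of $\Lambda$. Let $A'\subset\Lambda'$ be the image of $A$, and put $\fa=\ker(A'\to\bar\Lambda)$. Let $m$ be even, and suppose that $A\to\bar\Lambda$ is surjective in even degrees $\geq m$. If $\phi\in\Lambda'$ is even and $\phi\otimes1=1\otimes\bar\phi$ in $\Lambda'\otimes_A\bar\Lambda$, then $\phi A_m\subset A'+\fa\Lambda'_{\mathrm{ev}}$.
\end{lemma}

\begin{proof}
The element $\phi\otimes1$ vanishes in $(\Lambda'_{\mathrm{ev}}/A')\otimes_A\bar\Lambda_{\mathrm{ev}}$. Multiplication by $\psi\in A_m$ is an $A$-linear map $\bar\Lambda_{\mathrm{ev}}\to A'/\fa$. Apply it to the second factor.
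\end{proof}

\begin{lemma}\label{pencil}
The map $A\to\wedge(E/P)$ is surjective in high even degree.
\end{lemma}

\begin{proof}
Let $\Lambda'=\wedge(E/P)$, $\bar\Lambda=\wedge(E/P')$ and $\cM=\Lambda'_{\mathrm{ev}}/A'$. By Lemma \ref{twogen}, the analogue of $\Omega$ for $\Lambda'$ vanishes in high degree. Applying the multiplication map to this statement gives $\Lambda'_n=W\Lambda'_{n-2}$ in high degree. Moreover, by \eqref{odd}, $\phi\otimes1=1\otimes\phi$ for every $\phi\in\Lambda'$ of high even degree. By Lemma \ref{tensor}, in high even degree $n$,
\[
\cM_n=\cM_{n-2n_1}A_{2n_1}\subset A_{n_1}\sum_j\fa_j\cM_{n-n_1-j}.
\]
Let $n$ be a multiple of $n_1$. Since $A$ is generated in degree $2$, we can distribute the factor $A_{n_1}$ between $\fa$ and $\cM$ so that all degrees become multiples of $n_1$. The Veronese algebra $\bigoplus_i\bar\Lambda_{in_1}$ is quadratic \cite{BF}, so the ideal $\bigoplus_i\fa_{in_1}$ of $\bigoplus_iA'_{in_1}$ is generated by $\fa_{n_1}$ and $\fa_{2n_1}$. Therefore
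\[
\cM_n=\fa_{n_1}\cM_{n-n_1}+\fa_{2n_1}\cM_{n-2n_1}.
\]
Iterate this $c+1$ times. Since $\fa^{c+1}=0$ and $cn_1=O(\kappa)$, we get $\cM_n=0$ for some low even $n>0$. As in Proposition \ref{small}, this implies $\cM_n=0$ for all larger even $n$.
\end{proof}

\begin{theorem}\label{exact}
In high even degree $n$ we have $H^1(N\otimes\wedge^{n-1}F)=0$, and the sequence
\[
0\to A_n\to\Lambda_n\xrightarrow{\ \sigma_n\ }H^0(N\otimes\wedge^{n-1}F)\to0
\]
is exact.
\end{theorem}

\begin{proof}
By \eqref{FQ}, $\wedge^nF$ is a quotient of $N^{-1}\otimes\wedge^{n+1}\cQ$. So the vanishing and the surjectivity follow from \eqref{FQ} and Lemma \ref{omega}(b),(c). We must show that $\ker\sigma_n\subset A$.

Let $\fp=P\Lambda$ and $\fa=A\cap\fp$, so that $\fp^2=e_1e_2\Lambda$ and $\fp^3=0$. Put
\[
\fk=\{\phi\in\fp: d\phi\in P\Omega\}.
\]
This is the image of $\ker\bigl((z_1,z_2):\Lambda\oplus\Lambda\to\Omega/P\Omega\bigr)$ under $(a,b)\mapsto e_1a+e_2b$. By Lemmas \ref{kernel} and \ref{twogen}, it is an ideal generated in low degree. We claim that
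\begin{equation}\label{first}
\fk\subset\fa+\fp^2\quad\text{in high even degree.}
\end{equation}
Let $\phi\in\fk$ have high even degree $n$. Since $\wedge^2\Omega$ vanishes in high degree, the pieces of $(\Lambda\otimes_A\Lambda)_n$ with $2\leq a\leq n-2$ are zero. Write $\phi^{(1)}=\sum e_i^+\omega_i$ with $\omega_i\in\Omega$. Then $e_i^-\omega_i=0$, so $\phi^{(1)}$ lies in the ideal $(e_1^r,e_2^r)$. By the involution, so does $\phi^{(n-1)}$. By \eqref{odd}, $\phi\otimes1=0$ in $\Lambda\otimes_A(\Lambda/\fp)$. Let $m$ be a low even degree from which Lemma \ref{pencil} holds. By Lemma \ref{tensor},
\[
\phi A_{2m}\subset A+\fa\,\Lambda_{\mathrm{ev}}A_m\subset A+\fa(A+\fp)\subset A+\fp^2.
\]
Since $\Lambda_{2m}\subset A+\fp$, we get $\phi\Lambda_{2m}\subset\fa+\fp^2$. As $\fk$ is generated in low degree, this proves \eqref{first}. In particular, the product of two elements of $\fk$ of high even degree lies in $A$.

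Now let $\phi\in\ker\sigma_n$. By Lemma \ref{pencil}, we may subtract an element of $A$ and assume $\phi\in\fp$. The image of $d\phi$ in $\cR^1$ is $\sigma_n(\phi)=0$, so $\phi\in\fk$ by Lemma \ref{omega}(d). By \eqref{first} we may then assume $\phi=e_1e_2\psi$.

Given $x\in C$, choose $e\in P$ with $\iota_xe=1$. Since $e\phi=0$, we have $\phi=e\,\iota_x\phi$, which vanishes in $\wedge\cQ_x$. As $P\otimes\cO_C$ is a subbundle of $\cQ$, it follows that $\psi$ maps to a section of $P\wedge\wedge^{n-3}\cQ$. The kernel of $P\otimes\wedge^{n-3}\cQ\to\wedge^{n-2}\cQ$ is a quotient of $\Sym^2P\otimes\wedge^{n-4}\cQ$, so it has no $H^1$. By Lemma \ref{omega}(c), $\psi\in\fp+I$, and we may assume $\psi\in I$.

The ideal $I$ is generated in low degree, so $\psi$ is a sum of products $\psi'\psi''$ with $\psi'\in I$ and both factors of high odd degree. By Lemma \ref{omega}(a) we may take $\psi''$ to be an entry of some $(a,b)\in\mathcal Z$. Then $e_1a+e_2b\in\fk$. Also $e_i\psi'\in\fk$, since $z_i\psi'=0$ by Lemma \ref{omega}(d). Hence
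\[
(e_1\psi')(e_1a+e_2b)=-e_1e_2\psi'b\qquad\text{and}\qquad(e_2\psi')(e_1a+e_2b)=e_1e_2\psi'a
\]
lie in $A$. Therefore $\phi\in A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $c_0$ so that Theorem \ref{exact} applies to $n=2k$ for large $g$, and so that $k\geq g$ for the finitely many other genera. For $k\geq g$ both sides of each assertion are zero. For large $g$, the sequences of Theorem \ref{exact} are exact sequences of vector bundles near a general point.

Let $\per^*\varphi\in\cJ^{2k}$. By Lemma \ref{obstruction}, applied at the nearby points, its leading term is a section of $\ker\sigma_{2k}=A_{2k}$. So we can subtract an element of $\cI^k$ from $\varphi$ to arrange $\per^*\varphi\in\cJ^{2k+2}$. Repeating this until we reach $\cJ^{2g}=0$ shows that $\per^*(\cO_\tau)\cap\cJ^{2k}\subset\per^*(\cI^k)$. The reverse inclusion holds because $\per^*\cI\subset\cJ^2$.

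Using this equality for $k$ and $k+1$, we identify $(\cI^k+\cI_L)/(\cI^{k+1}+\cI_L)$ with the module of sections of $A_{2k}$. Its rank is given by Theorem \ref{exact} and \eqref{chi}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{mult}]
Summing the formula of Theorem \ref{main} over all $k\geq0$ gives
\[
2^{2g-3}-\sum_{m\text{ odd}}\binom{g-1}{m}\bigl(2g-2+m(g+1)\bigr)=2^{2g-3}-(g-1)(g+5)2^{g-3}.
\]
For $k<c_0\kappa$, both the formula and $h_g(k)\leq\dim\Sym^kI_2(C)$ are at most $g^{O(\kappa)}$ in absolute value. This gives the estimate. If $2k>g$, then $\sigma_n=0$ for all $n\geq2k$, and the successive subtraction above applies to every even element of $\cJ^{2k}$. If $2k\leq g$, then $n=2\lfloor g/2\rfloor\geq2k$ has $\sigma_n\neq0$. By Lemma \ref{obstruction}, some even element of $\cJ^n$ is then not a function of the superperiods.
\end{proof}

\end{document}
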